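\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Quantum correlations in real time\\ from classical statistics at optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wetterich showed that the correlations of a classical chain are ordered products of quantum operators. His correspondence holds in Euclidean time and for positive wave functions. We obtain it in real time and for all states, and we determine its cost. For a quantum system with $d$ levels and $L$ time steps we construct a chain of Ising spins, with non-negative next-neighbor weights, whose complex local observables reproduce all time-ordered correlation functions exactly. These observables have size $O(d\log L)$. For $L\geq(2\log_2d)^4$ we prove that no probability distribution, local or not, improves on this by more than a universal factor. For the anharmonic oscillator we construct a probability measure on complex paths in continuous time $0\leq t<T$. It reproduces all time-ordered position correlations, and its $p$-th absolute moment is $O((\log T)^{p-1})$. This growth is optimal for every even $p$.
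\end{abstract}

\section{Classical statistics and real time}

A Euclidean functional integral is often an average over a probability distribution, while its real-time counterpart carries phases. This difference limits the reconstruction of quantum mechanics from classical statistics given by Wetterich in ref.~\cite{W01}. There the boundary weights of a classical chain become states, local observables become operators, and pointwise products become ordered operator products. Observables with the same operator form an equivalence class, and the classes carry a non-commutative product. The time is Euclidean, however, the wave functions must be positive, and only certain real superpositions occur. That paper ends by asking whether some richer statistical system can reconcile real time with a probabilistic interpretation.

Later work obtained unitary evolution and complex wave functions from probabilistic automata, transport equations and their subsystems \cite{W18,W24,W26}. In the automata and transport equations the operators of the classical observables commute with each other. The operators that fail to commute with them belong to ``statistical observables'', for which no classical correlation function exists \cite{W26}. These constructions therefore do not turn the pointwise product into the time-ordered product of arbitrary non-commuting operators.

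A second line of work started from the complex Langevin method \cite{PK}. It replaces a complex weight by a probability distribution for complexified variables. Weingarten \cite{Wein} proved that such positive representations exist for many real-time path integrals on a finite lattice. His distribution is not local, it dilates the variables by a factor that grows linearly with their number, and the continuum limit is left open. Salcedo gave general existence theorems \cite{Sal1} and lower bounds on the width of a representation \cite{Sal2}. Explicit constructions for many variables are in general non-local \cite{SW}. Wosiek \cite{Wos} found local weights for Gaussian real-time path integrals and asked about nonlinear systems. Related complex variables are used in phase space methods \cite{DG} and as noise replacing a quantum environment \cite{SG,GF}. To our knowledge, none of these works determines how the smallest positive representation of a non-Gaussian system grows with time.

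We consider first a quantum system with $d\geq2$ levels, an arbitrary Hamiltonian $H$ and an arbitrary density matrix $\rho$. Time takes the values $t=0,\dots,L-1$ in units of a step $\epsilon$, with $L=2^m$, $m\geq1$. We write $U=e^{-i\epsilon H}$ and $A(t)=U^{-t}AU^t$. A \emph{positive representation} of $\rho$ is a probability distribution for complex $d\times d$ matrices $W_t$ such that the classical observables $X_t(A)=\Tr(W_tA)$ obey
\begin{equation}\label{rep}
\la X_{t_n}(A_n)\cdots X_{t_1}(A_1)\ra=\Tr\big[\rho\,A_n(t_n)\cdots A_1(t_1)\big]
\end{equation}
for all $n$, all $t_1<\dots<t_n$ and all operators $A_k$. The left-hand side is an ordinary expectation value, without any reweighting factor. The \emph{size} of the representation is the smallest $K$ such that almost surely $|X_t(A)|\leq K\|A\|$ for all $t$ and $A$. Equivalently, $K$ bounds the trace norms $\|W_t\|_{\rm tr}$.

Our first question is whether a small and local representation exists. In sects.~2 and 3 we construct one of size $d(m+2)$, in the form of a chain
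\begin{equation}\label{chain}
p[s]=p_\rho(s_0)\prod_{t=0}^{L-2}{\cal S}(s_{t+1},s_t),\qquad p_\rho\geq0,\quad{\cal S}\geq0 .
\end{equation}
Each site variable $s_t$ consists of $O(\log L\,\log(dL))$ Ising spins and determines $W_t$. The quantum state enters only through the boundary weight $p_\rho$, which is linear in $\rho$. This gives a positive answer to the question of ref.~\cite{W01}, with complex-valued observables.

We next ask whether the growth with $L$ can be avoided. Let $K_{\min}$ be the infimum of the sizes of all positive representations of a given $\rho$, with no locality requirement. In sects.~4 and 5 we prove a matching lower bound. For every $H$ and every $\rho$,
\begin{equation}\label{main}
\frac{d\,(\log_2L-2)}{128}\ \leq\ K_{\min}\ \leq\ d\,(\log_2L+2).
\end{equation}
The lower bound assumes $L\geq32$ and $L\geq(2\log_2d)^4$. Thus the true growth with the number of time steps is logarithmic, to be compared with the linear factor of ref.~\cite{Wein}.

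Finally, we turn in sect.~6 to the example of ref.~\cite{W01},
\begin{equation}\label{osc}
H=\frac{P^2}{2M}+\frac{\mu^2}{2}Q^2+\frac\lambda8Q^4,\qquad\lambda>0,
\end{equation}
now in continuous real time, $Q(t)=e^{iHt}Qe^{-iHt}$. Let $\rho$ be any state for which all moments of the energy are finite. This includes all excited states, their finite superpositions and the thermal states. For every $T\geq2$ we construct a probability measure on complex paths $z(t)$, $0\leq t<T$, with
\begin{equation}\label{osc1}
\la z(t_1)\cdots z(t_n)\ra=\Tr\big[\rho\,{\cal T}\,Q(t_1)\cdots Q(t_n)\big]
\end{equation}
for all $n$ and all times. Here ${\cal T}$ denotes time ordering. The measure obeys
\begin{equation}\label{osc2}
\big\la\sup_t|z(t)|^p\big\ra\leq C_p(\log T)^{p-1}\qquad\mbox{for all }p\geq1 .
\end{equation}
Conversely, every measurable process that satisfies eq.~(\ref{osc1}) has, for large $T$,
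\begin{equation}\label{osc3}
\frac1T\int_0^Tdt\,\la|z(t)|^p\ra\geq c_p(\log T)^{p-1}\qquad\mbox{for all even }p\geq2 .
\end{equation}
The positive constants depend on $p$, $H$ and $\rho$, but not on $T$.

Several of our tools are known. Selecting one harmonic of a random phase by a positive density is a device of refs.~\cite{Wein,Sal1}. For the two-point function alone, the logarithm is that of the triangular truncation of matrices \cite{KP}. Our test kernels are relatives of the Haar shifts \cite{Pet} and of the distributions used for the ``greater than'' problem \cite{Vio}. The new steps concern correlations of all orders. We find a local branching rule that generates them all at once, and an exact identity that extracts nested commutators of any depth from them.

\section{A hierarchical probability distribution}

It is convenient to work with $V_t=U^{-t}W_tU^t$, which has the same trace norm as $W_t$. Since $X_t(A)=\Tr(V_tA(t))$, eq.~(\ref{rep}) is equivalent to
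\begin{equation}\label{repV}
\Big\la\prod_{t\in\Lambda}\Tr(V_tA_t)\Big\ra=\Tr(\rho A_\Lambda)
\end{equation}
for all non-empty sets $\Lambda$ of sites and all operators $A_t$. Here $A_\Lambda$ is the product of the $A_t$ with later sites to the left. The Hamiltonian has dropped out, so the remaining difficulty is the ordering.

A \emph{block} of level $k$ is an interval $\{j2^k,\dots,(j+1)2^k-1\}$. Single sites have level $0$ and the whole chain has level $m$. A block of level $k\geq1$ consists of an earlier and a later half, both of level $k-1$. Every block will carry a random label $(a,b,w)$. The indices $a,b\in\{1,\dots,d\}$ refer to an orthonormal basis, and the phase $w$ is an $R$-th root of unity, with $R=2L$.

Fix $K\geq d(m+2)$ and define\footnote{For $g_k=1/\gamma_k$ this reads $g_k=g_{k-1}+dg_{k-1}^2$, which has the form of the scaling equation for a Kondo coupling \cite{And}. We make no use of this analogy.}
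\begin{equation}\label{flow}
\gamma_0=K,\qquad\gamma_k=\frac{\gamma_{k-1}^2}{\gamma_{k-1}+d}.
\end{equation}
From $\gamma_k\geq\gamma_{k-1}-d$ we infer $\gamma_m\geq K-dm\geq2d$.

The labels are generated from the top down, with independent random choices in all blocks. A block of level $k\geq1$ with label $(a,b,w)$ makes one of two moves.
\begin{itemize}
\item With probability $\gamma_{k-1}/(\gamma_{k-1}+d)$ it \emph{copies}. Both halves receive the label $(a,b,w)$.
\item With probability $d/(\gamma_{k-1}+d)$ it \emph{splits}. An index $c$ and an $R$-th root of unity $\zeta$ are drawn uniformly and independently. The earlier half receives $(a,c,\zeta)$ and the later half receives $(c,b,w\bar\zeta)$.
\end{itemize}
At a site with label $(a,b,w)$ we set
\begin{equation}\label{leaf}
V_t=Kw\,|a\ra\la b|,\qquad\|V_t\|_{\rm tr}=K .
\end{equation}

Let $\Lambda$ be a non-empty subset of a block of level $k$. Denote by $F(a,b,w)$ the expectation value of $\prod_{t\in\Lambda}\Tr(V_tA_t)$ when the block has the label $(a,b,w)$. We claim that
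\begin{equation}\label{ind}
F(a,b,w)=\gamma_k\,w\,\la b|A_\Lambda|a\ra+\sum_{j=2}^{|\Lambda|}f_j(a,b)\,w^j
\end{equation}
with some coefficients $f_j$. In words, $F$ is a polynomial in $w$ without constant term, and its linear term is the quantum amplitude.

For $k=0$ this is eq.~(\ref{leaf}). Assume it for level $k-1$ and put $\gamma=\gamma_{k-1}$. Suppose first that $\Lambda$ lies in one half. After a split the phase of this half is uniformly distributed and independent of $c$. Every power occurring in eq.~(\ref{ind}) then averages to zero, because $1\leq j<R$. After a copy we obtain the polynomial of the half. Its linear coefficient is multiplied by the probability of copying, and $\gamma\cdot\gamma/(\gamma+d)=\gamma_k$.

Now let $\Lambda$ have non-empty parts $\Lambda'$ and $\Lambda''$ in the earlier and the later half. Given their labels, the two halves are independent. A copy yields the product of two polynomials without constant term, which contains only the powers $2,\dots,|\Lambda|$. After a split, the powers $\zeta^j$ and $(w\bar\zeta)^{j'}$ survive the average over $\zeta$ only if $j=j'$, and they then give $w^j$. The linear term therefore comes from a split with $j=j'=1$. It equals
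\begin{equation}
\frac d{\gamma+d}\cdot\frac1d\sum_c\gamma^2w\,\la b|A_{\Lambda''}|c\ra\la c|A_{\Lambda'}|a\ra=\gamma_k\,w\,\la b|A_\Lambda|a\ra .
\end{equation}
This proves eq.~(\ref{ind}).

It remains to remove the higher powers of $w$. We draw the label of the whole chain with probability
\begin{equation}\label{root}
q_\rho(a,b,w)=\frac{\rho_{aa}+\rho_{bb}+\bar w\rho_{ab}+w\rho_{ba}}{2dR}.
\end{equation}
The numerator is $\la v|\rho|v\ra\geq0$ for $|v\ra=|a\ra+\bar w|b\ra$, and the sum over all labels is one. In the product $q_\rho F$ the powers of $w$ lie between $0$ and $L+1<R$. Only the power zero survives the sum over $w$. It arises from $\bar w\rho_{ab}$ and the linear term of $F$, so that
\begin{equation}
\sum_{a,b,w}q_\rho F=\frac{\gamma_m}{2d}\sum_{a,b}\rho_{ab}\la b|A_\Lambda|a\ra=\frac{\gamma_m}{2d}\Tr(\rho A_\Lambda).
\end{equation}
We finally declare the chain \emph{active} with probability
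\begin{equation}\label{eta}
\eta=\frac{2d}{\gamma_m}\leq\frac{2d}{K-dm}\leq1 .
\end{equation}
An active chain follows the rules above, and an inactive chain has $V_t=0$ for all $t$. Then eq.~(\ref{repV}) holds exactly.

The choice $K=d(m+2)$ gives the upper bound in eq.~(\ref{main}). For $K=2d(m+1)$ one has $\eta\leq2/(m+2)$, and therefore
\begin{equation}\label{mom}
\la\|W_t\|_{\rm tr}^p\ra=\eta K^p\leq2(2d)^p(m+1)^{p-1}\qquad\mbox{for all }p\geq1 .
\end{equation}
In appendix A we also include powers of an observable at a single site, with size $d(2m+7)$.

\section{States, operators and the quantum product}

We now bring the distribution into the local form (\ref{chain}). Let $s_t$ consist of the number $t$, the activity, and, for an active chain, the labels of the $m+1$ blocks that contain $t$. This information fits into
\begin{equation}
(m+1)\,\big(m+2+2\lceil\log_2d\rceil\big)
\end{equation}
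Ising spins. Spin configurations that are not used receive the weight zero.

Let $B$ be the smallest block containing both $t$ and $t+1$. Then $t$ is the last site of its earlier half $B'$, and $t+1$ is the first site of its later half $B''$. The variables $s_0,\dots,s_t$ reveal exactly the labels of the blocks that begin at or before $t$. Given these, $s_{t+1}$ is distributed as follows. The activity and the labels of $B$ and of all larger blocks are kept. The label of $B''$ is drawn from the rule of sect.~2, conditioned on the labels of $B$ and $B'$. Then the labels of the successive earlier halves inside $B''$ are drawn, each conditioned on the label one level above it. No other label matters, since the moves of different blocks use independent random choices.

The labels of $B$ and $B'$ are part of $s_t$. Hence the conditional probability of $s_{t+1}$ depends only on $s_t$, and it defines the transfer matrix ${\cal S}$. Because $t$ is stored in $s_t$, this matrix is the same on all links, and $W_t=U^tV_tU^{-t}$ is the same function of $s_t$ at all sites. Neither depends on $\rho$. The boundary weight $p_\rho$ is the distribution of $s_0$. It is linear in $\rho$ by eq.~(\ref{root}), if the inactive weight is written as $(1-\eta)\Tr\rho$.

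The structures of ref.~\cite{W01} now appear in real time. By eq.~(\ref{rep}) with $n=1$, the local expectation value
\begin{equation}
\la W_t\ra=U^t\rho\,U^{-t}
\end{equation}
is the density matrix, and it evolves unitarily. For a pure state the weight (\ref{root}) is $|\psi_a+w\psi_b|^2/(2dR)$. It is non-negative for every complex $\psi$, so that all superpositions are allowed.

Linearity in $\rho$ implies that \emph{every} function $O$ of the spins has a unique operator $\hat O$ with $\la O\ra=\Tr(\rho\hat O)$ for all $\rho$. Call two observables equivalent if their expectation values agree for all boundary weights $p_\rho$. The classes then correspond one to one to the complex $d\times d$ matrices. Indeed, the class of $A$ has the representative $\Tr(V_tA)$ at every site $t$. By eq.~(\ref{repV}),
\begin{equation}
\Tr(V_{t+1}A)\,\Tr(V_tB)\ \to\ AB,\qquad\Tr(V_tA)\,\Tr(V_{t+1}B)\ \to\ BA .
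\end{equation}
As in the Euclidean case, the pointwise product depends on the representatives. The quantum product $A\circ B$ is obtained by multiplying the representatives at neighboring sites, with that of $A$ at the later one. The classes thus form the full complex operator algebra of the quantum system.

\section{Commutators from classical correlations}

For the lower bounds we need polynomials in the classical variables that are small in every configuration but have a large expectation value. We build them from kernels that detect the order of two times, one scale at a time.

Take $N=4^r$ consecutive sites and label them by $r$ digits in base four, the most significant first. For $a,b\in\{0,1,2,3\}$ put $J_{ab}=\pm\frac12$ if $a=b\pm1$ modulo $4$, and $J_{ab}=0$ otherwise. This matrix is antisymmetric, has norm one and annihilates the constant vector. Moreover,
\begin{equation}\label{J}
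\sum_{a>b}J_{ab}=J_{10}+J_{21}+J_{32}+J_{30}=1 .
\end{equation}
Let $\Pi$ be the $4\times4$ matrix with all entries $\frac14$. On functions of the $r$ digits we define
\begin{equation}
\Gamma_j=1^{\otimes(j-1)}\otimes J\otimes\Pi^{\otimes(r-j)},\qquad\Gamma_I=\sum_{j\in I}\Gamma_j,\qquad I\subseteq\{1,\dots,r\}.
\end{equation}
Thus $\Gamma_j(t,u)=4^{j-r}J_{ab}$ if $t$ and $u$ share their first $j-1$ digits and have $j$-th digits $a$ and $b$, and it vanishes otherwise. In particular $\sum_u|\Gamma_j(t,u)|=1$.

The operators $D_j=1^{\otimes(j-1)}\otimes(1-\Pi)\otimes\Pi^{\otimes(r-j)}$ are mutually orthogonal projectors, and $\Gamma_j=D_j\Gamma_jD_j$. With the norms $\|f\|_q=(N^{-1}\sum_t|f(t)|^q)^{1/q}$ this gives
\begin{equation}\label{l2}
\|\Gamma_If\|_2\leq\|f\|_2 ,
\end{equation}
however many scales $I$ contains. The same holds for functions with values in $\mathbb C^d$. In appendix B we show that also
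\begin{equation}\label{lq}
\|\Gamma_If\|_q\leq\beta_q\|f\|_q,\qquad1<q<\infty,
\end{equation}
with $\beta_q$ independent of $r$ and $I$.

Let ${\cal B}$ be a nested commutator of the letters $A_1,\dots,A_n$, written in this order. An example is $[[A_1,A_2],[A_3,A_4]]$. There are $n-1$ commas, one for each commutator, and the $k$-th comma stands between $A_k$ and $A_{k+1}$. We assign to it a set of scales $I_k$. The assignment is \emph{admissible} if inner commutators use finer scales: whenever a comma $k'\neq k$ lies inside the commutator of comma $k$, all elements of $I_{k'}$ exceed all elements of $I_k$. Define the signed weight
\begin{equation}\label{nu}
\nu(t_1,\dots,t_n)=\frac1N\prod_{k=1}^{n-1}\Gamma_{I_k}(t_k,t_{k+1}),\qquad\sum_{t_1,\dots,t_n}|\nu|\leq\prod_k|I_k| .
\end{equation}
Let ${\cal T}_t$ arrange the letters according to the times $t_k$, later ones to the left. We claim that for an admissible assignment $\nu$ is supported on distinct times, and
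\begin{equation}\label{id}
\sum_{t_1,\dots,t_n}\nu(t_1,\dots,t_n)\;{\cal T}_t(A_1\cdots A_n)=\Big(\prod_{k=1}^{n-1}\frac{|I_k|}4\Big)\,{\cal B}.
\end{equation}
This is an identity for formal non-commuting letters.

The proof is by induction on $n$, for all $r$ simultaneously. The case $n=1$ is trivial. By linearity we may assume that each $I_k$ contains a single scale. Write ${\cal B}=[{\cal B}',{\cal B}'']$, and let the outermost comma have the number $k$ and the scale $j$. All other scales exceed $j$. On the support of $\nu$ the times $t_1,\dots,t_k$ therefore share their first $j$ digits, and so do $t_{k+1},\dots,t_n$. The factor $\Gamma_j(t_k,t_{k+1})$ forces the two groups to agree in the first $j-1$ digits and to have different $j$-th digits $a$ and $b$. The whole first group is later than the second if $a>b$, and earlier if $a<b$.

For fixed first $j$ digits, the sum over the remaining digits factorizes into two sums of the type (\ref{id}), with $r$ replaced by $r-j$. The numerical factors are $4^{-r}$ from eq.~(\ref{nu}), $4^{j-1}$ from the common digits and $4^{j-r}$ from $\Gamma_j$. Their product is $\frac14(4^{j-r})^2$. This normalizes both sums correctly and leaves a factor $\frac14$. Apart from the factors supplied by the induction hypothesis, we obtain
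\begin{equation}
\frac14\Big(\sum_{a>b}J_{ab}\,{\cal B}'{\cal B}''+\sum_{a<b}J_{ab}\,{\cal B}''{\cal B}'\Big)=\frac14[{\cal B}',{\cal B}''] .
\end{equation}
The times within each group are distinct by induction. This proves the claim.

For functions $x_1,\dots,x_n$ of the site we now form
\begin{equation}\label{Phi}
\Phi=\sum_{t_1,\dots,t_n}\nu\;x_1(t_1)\cdots x_n(t_n)=\frac1N\sum_t\big(x_1\Gamma_{I_1}x_2\Gamma_{I_2}\cdots\Gamma_{I_{n-1}}x_n\big)(t).
\end{equation}
In the last expression each $\Gamma$ acts on everything to its right. In every configuration $\Phi$ is controlled by eqs.~(\ref{l2}) and (\ref{lq}), independently of the number of scales. According to eq.~(\ref{id}), its expectation value in a positive representation gains a factor $|I_k|/4$ for each commutator.

\section{The minimal size of the observables}

Consider any positive representation of size $K$, with $m\geq5$. Put $r=\lfloor(m-1)/2\rfloor\geq2$ and apply sect.~4 to the sites $1,\dots,4^r$. In eq.~(\ref{Phi}) we take for every $x_k(t)$ the matrix $V_t$, so that $\Phi$ is a $d\times d$ matrix. Multiplication by $V_t$ has norm at most $K$ on functions with values in $\mathbb C^d$. Applying the product in eq.~(\ref{Phi}) to a constant unit vector and using eq.~(\ref{l2}), we find $\|\Phi\|\leq K^n$. Hence, almost surely,
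\begin{equation}\label{cl}
|\Tr(\Phi V_0)|\leq K^{n+1}.
\end{equation}

We next compute the expectation value. By eq.~(\ref{repV}), the matrix element $(V_t)_{ab}$ represents the operator $\hat V_{ab}=|b\ra\la a|$. These operators obey
\begin{equation}
\sum_c[\hat V_{ac},\hat V_{cb}]=\delta_{ab}\,1-d\,\hat V_{ab}.
\end{equation}
The unit operator drops out of all further commutators. By induction, any nested commutator of $\hat V_{ac_1},\hat V_{c_1c_2},\dots,\hat V_{c_{n-1}b}$ with $n\geq2$, summed over the inner indices, equals
\begin{equation}\label{nest}
{\cal B}_{ab}=(-d)^{n-2}\big(\delta_{ab}\,1-d\,\hat V_{ab}\big).
\end{equation}
The site $0$ is earlier than all others, so its operator stands on the right. One has $\sum_{a,b}{\cal B}_{ab}\hat V_{ba}=(-d)^{n-2}(1-d^2)\,1$, which has the same expectation value in every state. Eqs.~(\ref{repV}), (\ref{id}) and (\ref{cl}) now give
\begin{equation}\label{key}
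K^{n+1}\geq|\la\Tr(\Phi V_0)\ra|=d^{n-2}(d^2-1)\prod_k\frac{|I_k|}4\geq\frac34\,d^n\prod_k\frac{|I_k|}4 .
\end{equation}

To exploit this we need many commutators, each with many scales. We take the balanced commutator of depth $h=\lfloor r/2\rfloor$, with $n=2^h$ letters. It has $2^{h-i}$ commas of height $i$, where $i=1$ denotes the innermost ones. Commas of equal height are not nested, and may share their scales. We give those of height $i$ a common interval of $\lceil r2^{-i-1}\rceil$ scales, with finer scales for smaller $i$. This requires at most $r/2+h\leq r$ scales in total. Using $\sum_{i=1}^hi\,2^{h-i}=2n-h-2$, we obtain
\begin{equation}
\prod_k\frac{|I_k|}4\geq\prod_{i=1}^h\Big(\frac r8\,2^{-i}\Big)^{2^{h-i}}=n\Big(\frac r{32}\Big)^{n-1}.
\end{equation}
Since $r\leq2h+1$, one has $\frac34n\geq(r/32)^2$. Eq.~(\ref{key}) therefore yields $K^{n+1}\geq d^n(r/32)^{n+1}$, or
\begin{equation}\label{low}
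K\geq\frac r{32}\;d^{\,1-1/(n+1)} .
\end{equation}
Here $r\geq(m-2)/2$ and $n\geq2^{(r-1)/2}\geq L^{1/4}/2$. If $L\geq(2\log_2d)^4$, then $n\geq\log_2d$ and $d^{1/(n+1)}\leq2$. We conclude that $K\geq d(m-2)/128$, which completes the proof of eq.~(\ref{main}).

One might hope to confine the large values to configurations so rare that the moments stay bounded. This is not possible either. Let $p\geq2$ be an integer and $r\geq p-1$. We use the commutator
\begin{equation}\label{comb}
{\cal B}=[A_1,[A_2,\dots[A_{p-1},A_p]\dots]]
\end{equation}
with consecutive intervals $I_1,\dots,I_{p-1}$, each of length $\lfloor r/(p-1)\rfloor$. For scalar functions $x_k$ we apply H\"older's inequality and eq.~(\ref{lq}) in turn, with $q=p,p/2,\dots,p/(p-1)$. This gives $|\Phi|\leq b_p\prod_k\|x_k\|_p$, where $b_p$ depends only on $p$. A further use of H\"older's inequality for the expectation value leads to
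\begin{equation}\label{hoe}
|\la\Phi\ra|\leq b_p\max_k\frac1N\sum_t\la|x_k(t)|^p\ra .
\end{equation}
For $x_k(t)=\Tr(V_tA_k)$ with $\|A_k\|\leq1$ we find
\begin{equation}\label{momlow}
\max_t\la\|W_t\|_{\rm tr}^p\ra\geq\frac1{b_p}\Big(\frac14\Big\lfloor\frac r{p-1}\Big\rfloor\Big)^{p-1}|\Tr(\rho{\cal B})| .
\end{equation}
Unless $\rho$ is maximally mixed, some ${\cal B}_{ab}$ in eq.~(\ref{nest}) has a non-zero expectation value, and so has one term of its sum over inner indices. For all such states the growth $(\log L)^{p-1}$ in eq.~(\ref{mom}) is therefore optimal for every integer $p\geq2$.

\section{The anharmonic oscillator}

The oscillator (\ref{osc}) has infinitely many levels, and we now let time be continuous. We first construct the measure on paths. In appendix B we show that the unordered correlation functions have expansions
\begin{equation}\label{ap}
F_n(t)=\Tr\big[\rho\,Q(t_1)\cdots Q(t_n)\big]=\sum_\omega c(\omega)\,e^{i\omega\cdot t},\qquad\sum_\omega|c(\omega)|\,(1+|\omega|)^l<\infty
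\end{equation}
for all $l$. The sum runs over countably many $\omega\in\mathbb R^n$, and $|\omega|=\sum_k|\omega_k|$. Let $G_n$ be the right-hand side of eq.~(\ref{osc1}). It is symmetric and continuous. For a permutation $\pi$ it equals $F_n(t_\pi)=F_n(t_{\pi1},\dots,t_{\pi n})$ whenever $t_{\pi1}\geq\dots\geq t_{\pi n}$. By enlarging the interval we may assume $T=2^m$ with $m\geq1$.

Define the \emph{cost} of a function on $[0,T)^n$ as the infimum of $\sum_\alpha|c_\alpha|$ over its countable expansions $\sum_\alpha c_\alpha\prod_kf_{\alpha k}(t_k)$ in step functions with $|f_{\alpha k}|\leq1$. The cost is countably subadditive and submultiplicative.

Let $[t]_j=2^{-j}\lfloor2^jt\rfloor$, which takes $2^{m+j}$ values. The indicator of $[t]_j=[u]_j$ costs at most one. Indeed, it is the average of $\sigma(t)\sigma(u)$ over independent signs attached to the grid cells. The condition $[t]_j>[u]_j$ means that, at exactly one of $m+j$ levels, $t$ and $u$ lie in the later and the earlier half of the same dyadic interval. Attaching the signs to the intervals of that level shows that each level costs at most one. Now let $\theta_{\pi j}$ be the indicator that $[t_{\pi1}]_j\geq\dots\geq[t_{\pi n}]_j$, with ties resolved by the index. It is a product of $n-1$ such comparisons, and costs at most $(m+j+1)^{n-1}$.

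Put $G^{(j)}_n(t)=G_n([t]_j)$, where all components are rounded. Rounding preserves weak inequalities, so for $j\geq1$
\begin{equation}
G_n^{(j)}-G_n^{(j-1)}=\sum_\pi\theta_{\pi j}\,\big\{F_n([t_\pi]_j)-F_n([t_\pi]_{j-1})\big\}.
\end{equation}
We have $|[t]_j-[t]_{j-1}|\leq2^{-j}$. Changing one argument at a time in eq.~(\ref{ap}), we see that the curly bracket costs at most $2^{-j}\sum_\omega|c(\omega)||\omega|$. Likewise $G_n^{(0)}$ costs at most $n!\,(m+1)^{n-1}\sum_\omega|c(\omega)|$. Since $G_n^{(j)}\to G_n$ pointwise,
\begin{equation}\label{cost}
{\rm cost}(G_n)\leq n!\sum_\omega|c(\omega)|(1+|\omega|)\sum_{j\geq0}2^{-j}(m+j+1)^{n-1}\leq{\rm const}_n\,m^{n-1}.
\end{equation}
The short time scales give a convergent sum, which is why continuous time causes no divergence.

Because $G_n$ is symmetric, each product $\prod_kf_k(t_k)$ in its expansion may be symmetrized. By the polarization identity, the symmetrized product is the average over signs $\sigma_k=\pm1$ of
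\begin{equation}
\frac{n^n}{n!}\,\sigma_1\cdots\sigma_n\;y(t_1)\cdots y(t_n),\qquad y=\frac1n\sum_k\sigma_kf_k .
\end{equation}
The phase of each coefficient can be absorbed into $y$ by taking an $n$-th root. The coefficients are then positive and can be normalized to probabilities, with any remaining probability assigned to $y=0$. We obtain a random step function $y_n$ with $|y_n|\leq1$, and a constant $a_n\geq1$ independent of $T$, such that
\begin{equation}
G_n(t)=a_nm^{n-1}\la y_n(t_1)\cdots y_n(t_n)\ra .
\end{equation}

These functions can be combined into a single process. Set
\begin{equation}
\eta_n=\frac{2^{-n}}{a_nm},\qquad K_n=2m\,(2a_n^2)^{1/n}.
\end{equation}
Choose $n\geq1$ with probability $\eta_n$. Draw $y_n$ and, independently, an angle $\phi$ with density $(1+\cos n\phi)/2\pi$, and put $z=K_ne^{i\phi}y_n$. With the remaining probability put $z=0$. Then
\begin{equation}
\big\la\sup_t|z(t)|^p\big\ra\leq\sum_n\eta_nK_n^p=2^pm^{p-1}\sum_n2^{-n+p/n}a_n^{-1+2p/n}.
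\end{equation}
The series converges, since the power of $a_n$ is at most one for $n\geq2p$. This proves eq.~(\ref{osc2}) and allows us to compute correlations term by term. For given $n$ and $k\geq1$, the average of $e^{ik\phi}$ is $\frac12\delta_{kn}$. Only the term $n=k$ contributes to the $k$-point function. As $\frac12\eta_nK_n^n=a_nm^{n-1}$, eq.~(\ref{osc1}) follows.

We turn to the lower bound for even $p$. Consider the response function
\begin{equation}
{\cal R}(u)=\Tr\big(\rho\,[Q(u_1),[Q(u_2),\dots[Q(u_{p-1}),Q(u_p)]\dots]]\big)=\sum_\pi\varepsilon_\pi F_p(u_\pi).
\end{equation}
Here $\varepsilon_\pi\in\{0,\pm1\}$ is the coefficient of $A_{\pi1}\cdots A_{\pi p}$ in eq.~(\ref{comb}). We first show that ${\cal R}$ does not vanish identically. With $Y=\frac12(Q^2P+PQ^2)$, the equations of motion give
\begin{equation}
M\partial_tQ=P,\qquad M^2\partial_t^3Q=-\mu^2P-\tfrac32\lambda Y .
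\end{equation}
Since $\lambda\neq0$, linear combinations of derivatives of ${\cal R}$ at $u=0$ can place any of $Q,P,Y$ in each slot. Now $[P,[Y,Q]]=-2Q$ and $[P,Q]=-i$. The sequence consisting of $P$, then $(p-2)/2$ pairs $P,Y$, and then $Q$ has the nested commutator $-i(-2)^{(p-2)/2}$. This is non-zero in every state.

By eq.~(\ref{ap}), ${\cal R}$ therefore has a non-zero coefficient at some frequency vector $\omega$. If $c_\pi$ denotes the coefficient of $e^{i\omega\cdot u}$ in $F_p(u_\pi)$, this means
\begin{equation}
\kappa=\sum_\pi\varepsilon_\pi c_\pi\neq0 .
\end{equation}

Let $z$ be any measurable process obeying eq.~(\ref{osc1}). We may assume that the left-hand side of eq.~(\ref{osc3}) is finite. Divide $[0,T)$ into $N=4^r$ equal cells, with $r=\lfloor\frac12\log_4T\rfloor$. Their length is $\ell\geq\sqrt T$. For the cell with number $t$ define
\begin{equation}
x_k(t)=\frac1\ell\int_{{\rm cell}\ t}du\;e^{-i\omega_ku}z(u).
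\end{equation}
For distinct cells with $t_{\pi1}>\dots>t_{\pi p}$, the correlation $\la\prod_kx_k(t_k)\ra$ is the average of $e^{-i\omega\cdot u}F_p(u_\pi)$ over the product of the cells. A term with frequency $\omega'\neq\omega$ is multiplied by at most $\min\{1,2/(\ell\max_k|\omega'_k-\omega_k|)\}$ in modulus. Dominated convergence shows that the correlation is $c_\pi+o(1)$ as $T\to\infty$, uniformly in the cells.

We insert these functions into eq.~(\ref{Phi}), with the scales chosen below eq.~(\ref{comb}). By eq.~(\ref{id}), the total weight $\nu$ of the times with order $\pi$ is $\varepsilon_\pi\prod_k(|I_k|/4)$. The errors are controlled by the bound on $\sum|\nu|$ in eq.~(\ref{nu}). Hence
\begin{equation}
\la\Phi\ra=\big(4^{1-p}\kappa+o(1)\big)\Big\lfloor\frac r{p-1}\Big\rfloor^{p-1}.
\end{equation}
Jensen's inequality gives $N^{-1}\sum_t|x_k(t)|^p\leq T^{-1}\int_0^Tdu\,|z(u)|^p$. Together with eq.~(\ref{hoe}) this proves eq.~(\ref{osc3}).

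In particular, no process on the whole time axis can reproduce the two-point function with bounded variance. Even a stationary quantum state has no stationary representation of finite variance, in contrast to the Euclidean ground state.

The exponent also distinguishes interacting from free motion. The construction of $z$ remains valid for $\lambda=0$, $\mu^2>0$. For the ground state we may then replace $({\rm Re}\,z,{\rm Im}\,z)$ by the centered Gaussian process with the same covariance. By Wick's theorem it still obeys eq.~(\ref{osc1}), and $\la|z(t)|^p\ra=O((\log T)^{p/2})$. An arbitrarily small quartic coupling thus raises the growth of the fourth moment from at most $(\log T)^2$ to $(\log T)^3$.

\section{Conclusions and discussion}

A classical chain with non-negative next-neighbor weights can reproduce all time-ordered correlations of any finite quantum system in real time. All density matrices occur as boundary weights, the evolution is unitary, and the equivalence classes of observables form the full complex operator algebra. The price is that the classical variables exceed the norms of their operators by a factor of order $d\log L$. This factor is forced by the commutators, and giving up locality does not reduce its order. For the anharmonic oscillator in continuous time, the corresponding price is the growth $(\log T)^{p-1}$ of the even moments.

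These statements concern correlation functions. The values of $X_t(A)$ are complex and are not eigenvalues of $A$. They do not describe the outcomes of single measurements, and there is no conflict with Bell's inequalities. Eq.~(\ref{low}) shows that for long times no exact representation can have such a spectral property. Our constructions also use the quantum evolution as an input, so they do not provide an algorithm for the sign problem of large systems.

Two questions remain open. We have not determined the best constant in eq.~(\ref{main}). Furthermore, the local form with few spins per site has been established only for finitely many levels and discrete time. We do not know whether the optimal moments of the oscillator can be attained by a diffusion process with a fixed number of components.

\appendix
\section{Products at equal times}

The Euclidean correspondence also maps a power of $\varphi(\tau)$ to the same power of its operator. To include this property we keep the labels of sect.~2, with $K=d(m+2)$, and replace eq.~(\ref{leaf}) by a random rule that acts independently at each site. This adds a continuous local variable and preserves the form (\ref{chain}).

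Put $K'=2K+3d$ and
\begin{equation}
\xi_k=\frac{2K\,k^kd^{k-1}}{k!\,K'^k},\qquad k\geq1 .
\end{equation}
From $k^k/k!\leq e^{k-1}$ we find $\sum_k\xi_k\leq2K/(K'-ed)<1$. At a site with label $(a,b,w)$ we choose $k$ with probability $\xi_k$, and set $V_t=0$ with the remaining probability. Given $k$, put $c_0=a$ and $c_k=b$. Draw indices $c_1,\dots,c_{k-1}$ and signs $\sigma_1,\dots,\sigma_k$ uniformly, and then an angle $\phi$ with density $[1+\sigma_1\cdots\sigma_k\,{\rm Re}(\bar we^{ik\phi})]/2\pi$. Define
\begin{equation}
V_t=\frac{K'e^{i\phi}}k\sum_{j=1}^k\sigma_j\,|c_{j-1}\ra\la c_j|,\qquad\|V_t\|_{\rm tr}\leq K' .
\end{equation}

For $l\geq1$ the average of $e^{il\phi}$ is $\frac12w\,\sigma_1\cdots\sigma_k\,\delta_{lk}$. In $(\Tr V_tA)^k$ the average over the signs then retains the $k!$ terms that contain each $j$ once. The average over the indices produces $d^{1-k}\la b|A^k|a\ra$. For a given label we thus have
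\begin{equation}
\la(\Tr V_tA)^l\ra=Kw\,\la b|A^l|a\ra\qquad\mbox{for all }l\geq1 .
\end{equation}
This is the case $k=0$ of eq.~(\ref{ind}), with $A$ replaced by $A^l$. The rest of sect.~2 applies without change. Since the variables are bounded we can sum the exponential series, and obtain the complete generating functional
\begin{equation}
\Big\la\exp\sum_tX_t(A_t)\Big\ra=\Tr\big[\rho\;e^{A_{L-1}(L-1)}\cdots e^{A_1(1)}e^{A_0(0)}\big]
\end{equation}
with observables of size at most $K'=d(2m+7)$.

\section{Two estimates}

We first prove eq.~(\ref{lq}). Regard the digits of $t$ as independent and uniformly distributed, and let ${\mathbb E}_j$ be the conditional expectation given the first $j$ digits. Then $D_j={\mathbb E}_j-{\mathbb E}_{j-1}$. We use two martingale inequalities of Burkholder \cite{Bur}. For $2\leq q<\infty$, any $f$ and any $g$ of mean zero,
\begin{equation}
\|g\|_q\leq C\Big\|\Big(\sum_j|D_jg|^2\Big)^{1/2}\Big\|_q,\qquad\Big\|\Big(\sum_j{\mathbb E}_{j-1}|D_jf|^2\Big)^{1/2}\Big\|_q\leq C\|f\|_q ,
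\end{equation}
where $C$ depends only on $q$. The function $g=\Gamma_If$ has mean zero. It obeys $D_jg=\Gamma_jD_jf$ for $j\in I$, and $D_jg=0$ otherwise. For fixed first $j-1$ digits, $|\Gamma_jD_jf|$ is at most the largest of the four values of $|D_jf|$. Therefore $|D_jg|^2\leq4\,{\mathbb E}_{j-1}|D_jf|^2$, and eq.~(\ref{lq}) follows for $q\geq2$. The case $1<q<2$ follows by duality, since $\Gamma_I$ is real and antisymmetric.

For eq.~(\ref{ap}) we need two standard properties of the Hamiltonian (\ref{osc}). Its eigenvalues $E_a$ grow like a power of $a$, and the common domain of all powers of $H$ is the Schwartz space. We add a constant so that $E_a\geq1$. The operator $Q$ maps the Schwartz space into itself. By the closed graph theorem, for each $l$ there are $l'$ and $C$ with $\|H^lQ\psi\|\leq C\|H^{l'}\psi\|$. In the energy basis this implies
\begin{equation}
|Q_{ab}|\leq C\,E_a^{-l}E_b^{l'} .
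\end{equation}
Hence the matrix with entries $|Q_{ab}|$ preserves the space of sequences that decrease faster than any power. So does multiplication by $E_a$. Furthermore $|\rho_{ab}|\leq u_au_b$, where $u_a=\rho_{aa}^{1/2}$ belongs to this space because the energy moments are finite. Inserting complete sets of eigenstates gives
\begin{equation}
F_n(t)=\sum_{a_0,\dots,a_n}\rho_{a_na_0}\prod_{k=1}^nQ_{a_{k-1}a_k}\,e^{i(E_{a_{k-1}}-E_{a_k})t_k}.
\end{equation}
By these estimates the sum converges absolutely, and it still does so after multiplication by any polynomial in $E_{a_0},\dots,E_{a_n}$. Collecting terms of equal frequency proves eq.~(\ref{ap}). It also justifies the differentiation of ${\cal R}$ in sect.~6.

\end{document}
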